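\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hmin}{H_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Min-Entropy Sampling against Quantum Side Information\\ from $\ell_\infty$-Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a random sample of the bits of a string retains the min-entropy rate of the string, even against an adversary with quantum side information. For classical side information this is the sampling lemma of Nisan--Zuckerman and Vadhan. The known quantum versions either need large alphabets (K\"onig--Renner) or lose a constant part of the rate (Wullschleger; Dupuis--Fawzi--Wehner). Our bound has a Chernoff-type error, does not depend on the dimension of the side information, and holds for every alphabet and every $\ell_\infty$-independent sampler of fixed size. With a weaker error bound it holds for every averaging sampler. As corollaries we obtain the optimal rates for entanglement sampling and for the min-entropy uncertainty relation of BB84 measurements. In particular, if $n$ qubits are measured, an adversary with $m$ qubits of memory is left with $(n-m)/2$ bits of uncertainty, up to lower order terms. The proof runs the induction behind the matrix Chernoff bound of Kaufman, Kyng and Sold\`a on a different potential function.
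\end{abstract}

\section{Introduction}

\paragraph{Sampling against classical side information.}
Let $X=(X_1,\dots,X_n)$ be a random string over an alphabet $\Sigma$ of size $q\ge2$. Suppose that an adversary holds a system $E$ from which she can guess $X$ with probability at most $2^{-k}$. We then write $\Hmin(X|E)\ge k$ and call $\kappa=k/(n\log q)$ the \emph{min-entropy rate}. Now choose a random set $S$ of $t$ positions, independently of $X$ and $E$, and announce it. How unpredictable is the substring $X_S$?

Nisan and Zuckerman \cite{NZ96} proved that, for classical $E$, a constant rate remains a constant rate. Vadhan \cite{Vad04} found the optimal statement: for every averaging sampler, $X_S$ is close to a string whose rate is almost $\kappa$. Closeness cannot be dropped here, so the conclusion is phrased in terms of the \emph{smooth} min-entropy $\Hmin^\eps$. This lemma is a basic tool in the construction of randomness extractors and in bounded-storage cryptography.

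\paragraph{Sampling against quantum side information.}
The classical proof fixes the values of $X$ and $E$, writes the surprisal of $X$ as a sum of $n$ conditional surprisals, and applies a Chernoff bound to the terms indexed by $S$. A quantum system has no value that could be fixed, and the adversary may choose her measurement after she has seen $S$.

K\"onig and Renner \cite{KR11} overcame this for large alphabets. Their theorem requires $\chi=n/(t\log q)\le0.15$ and loses an additional $2\chi\log(1/\chi)$ in the rate, so each symbol must consist of many more than $n/t$ bits. Grouping bits into blocks and iterating gives particular samplers that preserve the rate, but the theorem does not apply to a uniformly random set of bits.

For individual bits, Ben-Aroya, Regev and de Wolf \cite{BRW08} treated uniform $X$ and side information of bounded size. Wullschleger \cite{Wul11} gave a bound for general states. The best bound we know of is due to Dupuis, Fawzi and Wehner \cite{DFW15}. It turns rate $\kappa$ into rate $-\log(1-h_2^{-1}(\kappa))$, where $h_2$ is the binary entropy, so that rate $1/2$ becomes about $0.17$. They also introduced \emph{entanglement sampling}, in which the symbols are quantum too, and proved a bound with a similar loss. Recent work on extractors \cite{CW26} and on communication complexity \cite{Sur26} still relies on \cite{KR11} and \cite{Wul11}, respectively. To our knowledge it has remained open whether sampling individual bits preserves the rate against a quantum adversary.

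\paragraph{Our contributions: sampling without loss of rate.}
We prove that it does. A \emph{sampler of size $t$} is a random $t$-element subset $S\subseteq[n]$ that is independent of $X$ and $E$. If $\Pr[\Lambda\subseteq S]>0$, we call $\Lambda$ \emph{feasible} and write $\pp^\Lambda$ for the vector with entries $\pp^\Lambda_j=\Pr[j\in S\mid\Lambda\subseteq S]$. We use the following notion of Kaufman, Kyng and Sold\`a.

\begin{definition}[\cite{KKS22}]
A sampler is \emph{$\ell_\infty$-independent} with parameter $D\ge1$ if $\|\pp^{\Lambda\cup\{v\}}-\pp^\Lambda\|_1\le D$ whenever $\Lambda\cup\{v\}$ is feasible.
\end{definition}

A uniformly random $t$-subset has $D=2$. Throughout, quantum systems have arbitrary finite dimension, $0<\eps<1$, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal.

\begin{theorem}\label{thm:main}
Let $\Hmin(X|E)\ge k>0$. Let $S$ be a sampler of size $t$ that is $\ell_\infty$-independent with parameter $D$ and contains each position with probability at least $p>0$. Put $\mu=pk$ and $\lambda=\log(qt/\mu)$. Then
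\[
\Hmin^\eps(X_S|SE)\ \ge\ \mu-O\Big(D\sqrt{\lambda\,\mu\,\log(2/\eps)}\Big).
\]
\end{theorem}

For $t$ uniformly random bits of a string of rate $\kappa$, this gives $\kappa t-O(\sqrt{t\log(2/\eps)})$, however large $n$ and $E$ are. The leading term is optimal, as a string with $\kappa n$ uniform bits and all other bits constant shows. The second term has the size of the classical fluctuations. Indeed, if $X$ is uniform among long bit strings with a fixed fraction (at most $1/4$) of ones, the surprisal of the sample has variance of order $\lambda\mu$. Because the error scales with $\mu$ and only logarithmically with $t$, the theorem also covers vanishing rates.

Our second theorem needs no independence assumption. Call $S$ an \emph{$(\eta,\gamma)$-averaging sampler} if for every $h\in[0,1]^n$ the event $\frac1t\sum_{j\in S}h_j<\frac1n\sum_jh_j-\eta$ has probability at most $\gamma$.

\begin{theorem}\label{thm:avg}
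Let $\Hmin(X|E)\ge\kappa n\log q$, and let $S$ be an $(\eta,\gamma)$-averaging sampler of size $t$, where $0<\eta<1$. If $e^{-\eta^2m/400}+n^m\gamma\le\eps^2/2$ for some integer $1\le m\le\eta t$, then
\[
\Hmin^\eps(X_S|SE)\ \ge\ (\kappa-4\eta)\,t\log q .
\]
\end{theorem}

Thus Vadhan's lemma holds against quantum side information for every alphabet, at the price of a factor $O(\eta^{-2}\log n)$ in the exponent of the error.

Theorem~\ref{thm:main} has three consequences, proved in Appendix~\ref{app:cor}. The first replaces the rate function of \cite{DFW15} for entanglement sampling by the identity. In the first two statements $k$ may be negative.

\begin{corollary}\label{cor:ent}
Let $A=A_1\cdots A_n$ consist of $d$-dimensional quantum systems, with $\Hmin(A|E)\ge k$. For a uniformly random $t$-subset $S$,
\[
\Hmin^\eps(A_S|SE)\ \ge\ \frac tn\,k-O\Big(\log d\,\sqrt{t\log(2/\eps)}\Big).
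\]
\end{corollary}

\begin{corollary}\label{cor:bb84}
Let $A$ consist of $n$ qubits, with $\Hmin(A|E)\ge k>-n$. Measure each qubit in the computational or the Hadamard basis, chosen uniformly and independently. Let $\Theta$ be the string of bases and $X$ the string of outcomes. With $\mu=(n+k)/2$,
\[
\Hmin^\eps(X|\Theta E)\ \ge\ \mu-O\Big(\sqrt{\mu\log(2n/\mu)\log(2/\eps)}\Big).
\]
\end{corollary}

The bound $(n+k)/2$ was known for the von Neumann entropy \cite{BCCRR10}, but security proofs need it for the min-entropy. In the bounded-quantum-storage model, $E$ consists of $m$ qubits and any amount of classical data, so we may take $k=-m$ and get $\mu=(n-m)/2$. This value is attained when $m$ qubits of $A$ are maximally entangled with $E$ and the others are in the state $|0\rangle$. The relation of \cite{DFRSS07} gives about $n/2-m$, which is void for $m\ge n/2$. The relation of \cite{DFW15} stays nontrivial up to $m=n-O(\log^2n)$, but at a smaller rate.

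The last corollary shows that the threshold in Nayak's bound for random access codes \cite{Nay99} also governs the recovery of $t$ bits at once, for every $t$.

\begin{corollary}\label{cor:rac}
Let $\pi\in(1/2,1]$ and $\eta>0$. Suppose $n$ uniform bits $X$ are encoded in at most $(1-h_2(\pi)-\eta)n$ qubits. A decoder who is given a uniformly random $t$-subset $S$ guesses at least $\pi t$ bits of $X_S$ correctly with probability at most $e^{-\Omega(\eta^2t)}$.
\end{corollary}

Our argument takes its structure from \cite{KKS22}. We reveal one random element of $S$ at a time. We shift the weight of the unrevealed elements by a term of second order, so that the variance of a step is paid for by its mean. We then use their Bayes-rule identity to bound the average change in each marginal. What we add is a potential that controls quantum guessing probabilities, together with a second order estimate for it (Lemma~\ref{lem:second}). This estimate takes the place of the Golden--Thompson inequality in their proof.

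\paragraph{Further related work.}
Our potential is modelled on Pisier's iterated vector-valued Schatten norms \cite{Pis98}. These norms were connected to conditional entropies in \cite{DJKR06} and used for additivity theorems and chain rules in \cite{FKRV25}. We work with explicit matrices and need no operator space theory. Complex interpolation is an established tool for R\'enyi entropies \cite{Bei13}. Entropy accumulation \cite{DFR20} also expands a R\'enyi entropy around the von Neumann entropies of tilted states. It assumes a sequential process with an entropy guarantee in each round, whereas we are given only one bound on the total min-entropy.

\paragraph{Discussion and open questions.}
We do not know whether the factor $\log n$ lost in the error exponent of Theorem~\ref{thm:avg} is necessary. Removing it would give samplers with the same seed length as in the classical case. It would also be useful to find the optimal rate in Corollary~\ref{cor:bb84} for other families of measurements, such as the six-state encoding. We have not optimized constants.

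\paragraph{Organization of the paper.}
Section~\ref{sec:overview} explains the argument and Section~\ref{sec:examples} gives examples of samplers. Section~\ref{sec:prelim} fixes notation and defines the potential. Both theorems are proved in Section~\ref{sec:proof}.

\section{Overview of the proof}\label{sec:overview}

Consider a game indexed by $a\in\{0,1\}^n$. The adversary goes through the positions in order. If $a_j=1$ she must guess $X_j$, and if $a_j=0$ she is told $X_j$. A guess is a measurement, and being told a symbol allows her to apply a unitary that depends on it. Interpolating analytically between these two moves gives a value $F(a)$ for every $a\in[0,1]^n$. For constant $a$, this value is bounded in terms of $\Hmin(X|E)$. For $a=\theta\one_S$, it plays the role of the Laplace transform at $\theta$ of the surprisal of $X_S$. Our goal is therefore the bound
\[
\E\,F(\theta\one_S)\le e^{-(\theta-c\theta^2)\mu},\qquad c=O(D^2\lambda).
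\]

We reveal the elements of $S$ in random order. A revealed position has weight $\theta$. Any other position has weight slightly less than $\theta$ times its conditional marginal. One step moves the weight vector by a random $\delta$ with $\|\delta\|_1\le\theta D$. Up to a negligible term, we show that at every base point $a$,
\[
\ln F(a+\delta)\le\ln F(a)-\sum_j\delta_jh_j+9\Big(\sum_j|\delta_j|s_j\Big)^2 ,
\]
where $h_j\ge0$ and, roughly, $s_j^2\lesssim\lambda h_j$. The slight discount on unrevealed positions gives $\delta$ a positive mean, and the resulting linear term cancels the quadratic one.

The main work is the second order estimate. We first use a degree argument to write the given state as a deformation, along $a$, of an auxiliary state $\tau$. The numbers $h_j$ are the conditional von Neumann entropies $H(X_j|X_{<j}E)$ of $\tau$. The deformation is holomorphic in $a$, and for imaginary $a$ it moves on the unit sphere of a Hilbert space, where second order estimates are elementary. The three lines theorem transfers them to real $a$.

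\section{Overview of $\ell_\infty$-independent Samplers}\label{sec:examples}

\paragraph{Uniform subsets.} Conditioning on one more element raises its own marginal by at most $1$ and does not raise any other marginal. The marginals always sum to $t$, so $D=2$.

\paragraph{Stratified samples.} Partition $[n]$ into $t$ parts and choose one uniform element from each, independently. The same reasoning gives $D=2$, and $D=1$ if all parts have size two. The latter case is used for Corollary~\ref{cor:bb84}.

\paragraph{Other examples.} Every sampler with the stochastic covering property has $D=2$ \cite{KKS22}. This includes the homogeneous strongly Rayleigh distributions, such as random spanning trees. Further examples, from spin systems, are collected in \cite[Section 3]{KKS22}.

\section{Preliminaries}\label{sec:prelim}

From now on entropies are measured in nats. This affects only the hidden constants in the statements above.

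\paragraph{Min-entropy and lists.}
We have $\Hmin(A|B)_\rho\ge k$ if $\rho_{AB}\preceq e^{-k}I_A\otimes\sigma_B$ for some state $\sigma_B$. For a normalized state $\rho$, the smooth min-entropy $\Hmin^\eps(A|B)_\rho$ is the largest min-entropy of a subnormalized state $\tilde\rho$ whose purified distance $(1-\|\sqrt\rho\sqrt{\tilde\rho}\|_1^2)^{1/2}$ from $\rho$ is at most $\eps$.

A classical variable $Z$ with side information $E$ is described by matrices $\rho(z)\succeq0$ of total trace one. A POVM is a collection of matrices $Q_z\succeq0$ with sum $I$. If $\Hmin(Z|E)\ge k$, then $\sum_z\tr(\rho(z)Q_z)\le e^{-k}$ for every POVM. For $K>0$ define
\[
P_K(Z|E)=\max\Big\{\sum_z\tr(\rho(z)M_z)\ :\ 0\preceq M_z\preceq I,\ \ \sum_zM_z\preceq KI\Big\}.
\]
This bounds the probability that the adversary names a list of $K$ values containing $Z$. In $P_K(X_S|E)$ the set $S$ is regarded as fixed. The next two facts are standard, and we prove them in Appendix~\ref{app:missing}.

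\begin{fact}[\cite{DR09,TCR09}]\label{fact:smooth}
If $\rho$ is a state and $\rho\preceq B+\Delta$ with $B,\Delta\succeq0$, then some subnormalized $\tilde\rho\preceq B$ has purified distance at most $\sqrt{2\tr\Delta}$ from $\rho$.
\end{fact}

\begin{fact}\label{fact:list}
There are $\sigma,\Delta_z\succeq0$ with $\rho(z)\preceq\sigma/K+\Delta_z$ for all $z$ and $\tr\sigma+\sum_z\tr\Delta_z=P_K(Z|E)$. Consequently, if $\E_SP_K(X_S|E)\le\eps^2/2$, then $\Hmin^\eps(X_S|SE)\ge\ln K$.
\end{fact}

\paragraph{Linear algebra and interpolation.}
We use the L\"owner--Heinz inequality: $0\preceq A\preceq B$ implies $A^r\preceq B^r$ for $0<r\le1$. We also use Hadamard's three lines theorem. Applied along line segments, it takes the following form.

\begin{fact}\label{fact:lines}
Let $\mathcal C\subseteq\R^N$ be convex. Let $V$ take values in a finite-dimensional Hilbert space, be holomorphic near $\mathcal C+i\R^N$, and be bounded on that set. Then $a\mapsto\ln\sup_{u\in\R^N}\|V(a+iu)\|$ is convex on $\mathcal C$.
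\end{fact}

A \emph{family} $\psi$ assigns a square matrix $\psi(x)$ on $E$ to each $x\in\Sigma^n$. Products, adjoints and matrix functions of families are taken separately for each $x$. Families form a Hilbert space with inner product $\ip\phi\psi=\sum_x\tr(\phi(x)^*\psi(x))$ and norm $\|\cdot\|$. A family $\tau$ is \emph{positive} if every $\tau(x)$ is positive definite. Its marginals are
\[
\tau_j(x)=\sum_{y\,:\,y_{\le j}=x_{\le j}}\tau(y),\qquad 0\le j\le n .
\]
Thus $\tau_j$ depends only on $x_{\le j}$, and $\tau_0$ is a single matrix. We have $\tau_n=\tau$ and $\sum_{x_j}\tau_j=\tau_{j-1}$.

\paragraph{The potential.}
For a positive family $\omega$ and $z\in\C^n$, put
\[
T_z(\omega)=C_nC_{n-1}\cdots C_1,\qquad C_j=\omega_j^{z_j/2}\,\omega_{j-1}^{-z_j/2}.
\]
If $\re z_j=0$, then $C_j$ is unitary. If $\re z_j=1$, then $\sum_{x_j}C_j^*C_j=I$. In between, $C_j$ is a contraction by L\"owner--Heinz. Let $\rho$ be the family that describes $X$ and $E$. For $a\in[0,1]^n$ define
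\[
F(a)=\sup_{\omega\text{ positive},\ u\in\R^n}\big\|T_{a+iu}(\omega)\,\rho^{1/2}\big\|^2,\qquad f(a)=\ln F(a).
\]
The norm is unchanged if $\rho^{1/2}$ is replaced by any family $\psi$ with $\psi\psi^*=\rho$.

\begin{lemma}\label{lem:basic}
Suppose $\Hmin(X|E)\ge k$, and let $0<\theta\le1$.
\begin{enumerate}[label=(\roman*),nosep]
\item The function $f$ is convex.
\item $f(\theta\one)\le-\theta k$.
\item $P_K(X_S|E)\le K^\theta F(\theta\one_S)$ for every set $S$ and every $K>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Fact~\ref{fact:lines}, $f$ is a supremum of convex functions, one for each $\omega$.

(ii) Clearly $f(0)=0$. If $\re z=\one$, summing over $x_n,\dots,x_1$ in this order shows that $T_z^*T_z$ is a POVM. Hence $f(\one)\le-k$, and (i) applies.

(iii) Let $(M_z)$ be feasible for $P_K$, and choose a POVM with $Q_z\succeq M_z/K$. Then $Q_z^\theta\succeq K^{-\theta}M_z^\theta\succeq K^{-\theta}M_z$. So it is enough to show that $\sum_x\tr(\rho(x)Q_{x_S}^\theta)\le F(\theta\one_S)$ for every POVM, and by continuity we may assume $Q_z\succ0$.

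Take $\omega(x)=Q_{x_S}$. Let $Q_{(j)}(x)$ be the sum of $Q_z$ over all $z$ that agree with $x$ on $S\cap[j]$. For $j\in S$, the marginals $\omega_j$ and $\omega_{j-1}$ are the same scalar multiple of $Q_{(j)}$ and $Q_{(j-1)}$. Thus the $j$-th factor of $T_{\theta\one_S}(\omega)$ is $Q_{(j)}^{\theta/2}Q_{(j-1)}^{-\theta/2}$. For $j\notin S$ the factor is $I$ and $Q_{(j)}=Q_{(j-1)}$. Since $Q_{(0)}=I$, the product telescopes to $Q_{x_S}^{\theta/2}$.
\end{proof}

\section{Proof of the Sampling Bounds}\label{sec:proof}

We prove Theorem~\ref{thm:main} in the form of a Chernoff bound for lists.

\begin{theorem}[Theorem~\ref{thm:main} restated]\label{thm:restated}
Under the hypotheses of Theorem~\ref{thm:main}, with $\lambda=\ln(qt/\mu)$, let $0<\eta\le1$ and $K=e^{(1-\eta)\mu}$. Then
\[
\E_S\,P_K(X_S|E)\le\exp\Big(-\frac{\eta^2\mu}{400D^2\lambda}\Big).
\]
Consequently $\Hmin^\eps(X_S|SE)\ge\mu-20D\sqrt{\lambda\mu\ln(2/\eps^2)}$.
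\end{theorem}

Since $pn\le t$ and $k\le n\ln q$, we have $\mu\le t\ln q$. It follows that
\begin{equation}\label{eq:lambda}
\lambda\ge1,\qquad \ln q\le2\lambda,\qquad \lambda\mu\le2t\ln^2q .
\end{equation}
The last inequality uses that $\mu\ln(qt/\mu)$ is increasing for $\mu\le qt/e$.

Mixing $\rho$ with a small multiple of the maximally mixed state preserves the hypothesis $\Hmin(X|E)\ge k$, and $P_K$ is continuous in $\rho$. Both theorems will follow from bounds on $\E_SP_K$. We therefore assume for the rest of the section that the family $\rho$ is positive.

\begin{lemma}\label{lem:mgf}
Under the hypotheses of Theorem~\ref{thm:restated}, let $c=100D^2\lambda$ and $0<\theta\le1/c$. Then
\[
\E_S\,F(\theta\one_S)\le e^{-(\theta-c\theta^2)\mu}.
\]
\end{lemma}

We deduce this from the following estimate, whose proof comes afterwards.

\begin{lemma}\label{lem:second}
Let $0<\theta\le1/22$ and $a\in[0,\theta]^n$. There are vectors $h,s\in\R^n$, depending only on $\rho$ and $a$, with the following properties.
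\begin{enumerate}[label=(\roman*)]
\item For all $j$ and all $\ell\ge1$, we have $0\le h_j\le\min\{s_j,\ln q\}$ and $s_j^2\le4\ell h_j+3qe^{-\ell}$.
\item If $b=a+\delta\in[0,\theta]^n$ and $\|\delta\|_1\ln q\le1/2$, then
\[
f(b)\le f(a)-\delta\cdot h+9\Big(\sum_j|\delta_j|s_j\Big)^2+\theta^2e^{-1/(2\theta)}.
\]
\item If $b\in[0,1]^n$ and $b\ge a$ entrywise, then $f(b)\le f(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mgf}]
Let $\beta=52D^2\lambda\theta<1$. For a feasible set $\Lambda$, define
\[
a^\Lambda=(1-\beta)\theta\,\pp^\Lambda+\beta\theta\,\one_\Lambda\ \in[0,\theta]^n .
\]
We show by induction on $r=t-|\Lambda|$ that
\begin{equation}\label{eq:ind}
\E\big[F(\theta\one_S)\mid\Lambda\subseteq S\big]\le F(a^\Lambda)\exp\big(40\theta^2D^2\mu\,r/t\big).
\end{equation}
For $r=0$ we have $a^\Lambda=\theta\one_\Lambda$, and the two sides agree.

Let $r\ge1$. Draw $S$ conditioned on $\Lambda\subseteq S$, and let $v$ be a uniform element of $S\setminus\Lambda$. Then $v$ has law $\nu(v)=\pp^\Lambda_v/r$ on $[n]\setminus\Lambda$. Given $v$, the set $S$ is distributed as the sampler conditioned on $\Lambda\cup\{v\}\subseteq S$. By the induction hypothesis it suffices to prove
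\begin{equation}\label{eq:step}
\E_{v\sim\nu}F(a^{\Lambda\cup\{v\}})\le F(a^\Lambda)\exp(40\theta^2D^2\mu/t).
\end{equation}
Write $\delta^v=a^{\Lambda\cup\{v\}}-a^\Lambda=(1-\beta)\theta(\pp^{\Lambda\cup\{v\}}-\pp^\Lambda)+\beta\theta\one_{\{v\}}$. We claim that
\begin{equation}\label{eq:delta}
\|\delta^v\|_1\le\theta D,\qquad \E_v\,\delta^v=\beta\theta\nu,\qquad \E_v|\delta^v_j|\le\theta D\,\nu(j)\quad\text{for all }j.
\end{equation}
The first statement follows from $\ell_\infty$-independence and $D\ge1$. The second holds because $\E_v\pp^{\Lambda\cup\{v\}}=\pp^\Lambda$. The third is trivial if $\nu(j)=0$, since then $\delta^v_j=0$. Otherwise we use Bayes' rule as in \cite{KKS22}. For $v,j$ in the support of $\nu$,
\[
\nu(v)\,\big|\pp^{\Lambda\cup\{v\}}_j-\pp^\Lambda_j\big|=\nu(j)\,\big|\pp^{\Lambda\cup\{j\}}_v-\pp^\Lambda_v\big|,
\]
and the sum of the right side over $v$ is at most $D\nu(j)$.

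Take $h$ and $s$ from Lemma~\ref{lem:second} at the point $a^\Lambda$. Part (i) with $\ell=\lambda$, together with \eqref{eq:lambda}, gives
\[
s_j^2\le4\lambda h_j+3\mu/t\le14\lambda^2 .
\]
Put $w_v=\sum_j|\delta^v_j|s_j$. Then $|\delta^v\cdot h|\le w_v\le4\theta D\lambda\le1/9$. By Cauchy--Schwarz and \eqref{eq:delta},
\[
\E_vw_v^2\le\theta D\sum_j\E_v|\delta_j^v|\,s_j^2\le\theta^2D^2\big(4\lambda\,\nu\cdot h+3\mu/t\big).
\]
The number $y_v=-\delta^v\cdot h+9w_v^2$ satisfies $|y_v|\le2w_v\le1$. Hence $e^{y_v}\le1+y_v+y_v^2\le1-\delta^v\cdot h+13w_v^2$, and
\[
\E_ve^{y_v}\le1-\beta\theta\,\nu\cdot h+52\theta^2D^2\lambda\,\nu\cdot h+39\theta^2D^2\mu/t=1+39\theta^2D^2\mu/t .
\]
Part (ii) of Lemma~\ref{lem:second} applies because $\|\delta^v\|_1\ln q\le2\theta D\lambda\le1/2$. Its last term is at most $\theta^2e^{-\lambda}\le\theta^2\mu/t$. This proves \eqref{eq:step}, and hence \eqref{eq:ind}.

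Finally, $a^\emptyset\ge(1-\beta)\theta p\one$. Lemmas~\ref{lem:second}(iii) and \ref{lem:basic}(ii) give $f(a^\emptyset)\le-(1-\beta)\theta\mu$. Insert this in \eqref{eq:ind} and use $52\lambda+40\le100\lambda$.
\end{proof}

We turn to Lemma~\ref{lem:second}. For a positive family $\tau$ and $z\in\C^n$, define
\[
\Psi_z(\tau)=\tau_0^{1/2}G_1G_2\cdots G_n,\qquad G_j=\tau_{j-1}^{-(1-z_j)/2}\,\tau_j^{(1-z_j)/2}.
\]
If $\re z_j=1$, then $G_j$ is unitary. If $\re z_j=0$, then $\sum_{x_j}G_jG_j^*=I$. In between, $G_j$ is a contraction. When $\omega=\tau$ we have $C_j\tau_{j-1}^{1/2}G_j=\tau_j^{1/2}$, and therefore
\begin{equation}\label{eq:telescope}
T_z(\tau)\Psi_z(\tau)=\tau^{1/2}.
\end{equation}

We need three claims. The first is an iterated form of Lieb's concavity theorem \cite{Lie73}.

\begin{claim}\label{claim:holder}
Let $z,z'\in\C^n$ have real parts $a,b\in[0,1]^n$, respectively. For all positive families $\tau$ and $\omega$,
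\[
\|T_{z'}(\omega)\Psi_z(\tau)\|^2\le q^{\sum_j(a_j-b_j)_+}\tr\tau_0 .
\]
\end{claim}

\begin{proof}
Fix $j$, a prefix $x_{<j}$ and a matrix $Y$. Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. The vector $(C_jYG_j)_{x_j\in\Sigma}$ is an entire function of $(z_j,z'_j)$, and it is bounded when the real parts are bounded.

Consider the corners of the square $(a_j,b_j)\in[0,1]^2$. At the three corners with $b_j=1$ or $a_j=0$, we have $\sum_{x_j}\|C_jYG_j\|_2^2\le\|Y\|_2^2$. This is because $\sum C_j^*C_j=I$ or $\sum G_jG_j^*=I$, and the other factor is a contraction. At the corner $(1,0)$ both factors are unitary and the sum is $q\|Y\|_2^2$. Applying Fact~\ref{fact:lines} on each side of the diagonal gives
\[
\sum_{x_j}\|C_jYG_j\|_2^2\le q^{(a_j-b_j)_+}\|Y\|_2^2 .
\]
Use this for $j=n,\dots,1$ with $Y=C_{j-1}\cdots C_1\tau_0^{1/2}G_1\cdots G_{j-1}$, which depends only on $x_{<j}$.
\end{proof}

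\begin{claim}\label{claim:rep}
For every $a\in[0,1/2]^n$ there is a positive family $\tau$ with $\tr\tau_0=1$ and
\[
\rho=F(a)\,\Psi_a(\tau)\Psi_a(\tau)^* .
\]
\end{claim}

\begin{proof}
For $r\in[0,1]$ let $\Gamma_r(\tau)=\Psi_{ra}(\tau)\Psi_{ra}(\tau)^*$. This maps the open cone of positive families into the real vector space of Hermitian families. It is jointly continuous in $r$ and $\tau$, and $\Gamma_0$ is the identity. Choose $\epsilon_0\in(0,1]$ with $\rho(x)\succeq\epsilon_0I$ for all $x$.

We first bound the solutions of $\Gamma_r(\tau)=\rho$. Since $T_{ra}(\tau)$ is a contraction, \eqref{eq:telescope} gives $\tr\tau_0\le\|\Psi_{ra}(\tau)\|^2=1$. So for each $x$, the matrices $\tau_0^{1/2},G_1,\dots,G_n$ are contractions whose product has smallest singular value at least $\sqrt{\epsilon_0}$. The same lower bound then holds for each factor. This says that
\[
\tau_0\succeq\epsilon_0I\qquad\text{and}\qquad\tau_j^{1-ra_j}\succeq\epsilon_0\,\tau_{j-1}^{1-ra_j}.
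\]
As $1-ra_j\ge1/2$, the smallest eigenvalue of $\tau_j$ is at least $\epsilon_0^2$ times that of $\tau_{j-1}$. Hence $\epsilon_0^{2n+1}I\preceq\tau(x)\preceq I$ for all $x$.

Let $\mathcal U$ be the set of families with $\frac12\epsilon_0^{2n+1}I\prec\tau(x)\prec2I$ for all $x$. It is open and bounded, it contains $\rho$, and its closure consists of positive families. No $\Gamma_r$ takes the value $\rho$ on the boundary of $\mathcal U$. By homotopy invariance of the Brouwer degree, $\deg(\Gamma_1,\mathcal U,\rho)=\deg(\Gamma_0,\mathcal U,\rho)=1$. So $\Gamma_1(\tau)=\rho$ has a solution.

For this solution, Claim~\ref{claim:holder} gives $F(a)\le\tr\tau_0$. Taking $\omega=\tau$ and using \eqref{eq:telescope} gives equality. Since $\Gamma_1$ is homogeneous of degree one, we finish by dividing $\tau$ by $F(a)$.
\end{proof}

For a positive family $\tau$ with $\tr\tau_0=1$, put $B_j=\ln\tau_{j-1}-\ln\tau_j$ and
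\begin{equation}\label{eq:hs}
h_j=\sum_{x_{\le j}}\tr(\tau_jB_j),\qquad s_j=\Big(\sum_{x_{\le j}}\tr(\tau_jB_j^2)\Big)^{1/2},\qquad \Phi_z=e^{-z\cdot h/2}\,\Psi_z(\tau),
\end{equation}
where $z\cdot h=\sum_jz_jh_j$.

\begin{claim}\label{claim:sphere}
The vectors $h$ and $s$ satisfy Lemma~\ref{lem:second}(i). Moreover, for $u,u'\in\R^n$ and $L=\frac12\sum_j|u_j-u_j'|s_j$,
\[
\|\Phi_{iu}\|=1,\qquad\|\Phi_{iu'}-\Phi_{iu}\|\le L,\qquad\big|\ip{\Phi_{iu}}{\Phi_{iu'}-\Phi_{iu}}\big|\le L^2/2 .
\]
\end{claim}

\begin{proof}
We use the Nussbaum--Szko\l a distribution \cite{NS09}. Fix orthonormal eigenbases of all the marginals. Choose $x_{\le j}$, an eigenpair $(r,\phi)$ of $\tau_j(x)$ and an eigenpair $(r',\phi')$ of $\tau_{j-1}(x)$ with joint probability $r|\ip\phi{\phi'}|^2$. Let $\xi=\ln(r'/r)$. Expanding in the two bases gives $\E\xi=h_j$ and $\E\xi^2=s_j^2$, as well as
\[
\E e^{\xi}=\sum_{x_{\le j}}\tr\tau_{j-1}=q,\qquad\E e^{-\xi}=\sum_{x_{\le j}}\tr(\tau_j^2\tau_{j-1}^{-1})\le1 .
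\]
The inequality holds because $\tau_{j-1}^{-1}\preceq\tau_j^{-1}$. Jensen's inequality now gives $0\le h_j\le\min\{s_j,\ln q\}$.

The function $e^{-y}-1+y$ is at least $y^2/2$ for $y\le0$ and at least $y^2/(2+y)$ for $y\ge0$. For $y>2\ell$ we have $y^2\le3e^{y/2}\le3e^{y-\ell}$. So for $\ell\ge1$ and all real $y$,
\[
y^2\le4\ell\,(e^{-y}-1+y)+3e^{y-\ell}.
\]
Taking expectations at $y=\xi$ gives $s_j^2\le4\ell h_j+3qe^{-\ell}$.

For the second part, regroup the product that defines $\Psi_{iu}=\Psi_{iu}(\tau)$ as
\[
\Psi_{iu}=U\,\tau_{j-1}^{iu_j/2}\tau_j^{-iu_j/2}\,W,\qquad U=\prod_{l=1}^{j-1}\big(\tau_{l-1}^{iu_l/2}\tau_l^{-iu_l/2}\big),\qquad W=\tau_j^{1/2}G_{j+1}\cdots G_n .
\]
Here $U$ is unitary, $\sum_{x_{>j}}WW^*=\tau_j$, and neither $U$ nor $W$ depends on $u_j$. The derivative $\partial_j$ in $u_j$ inserts the factor $\frac i2B_j$ between the two middle powers. Summing over $x_{>j}$ first, we find
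\[
\|\Psi_{iu}\|=1,\qquad\ip{\Psi_{iu}}{\partial_j\Psi_{iu}}=\tfrac i2h_j,\qquad\|\partial_j\Psi_{iu}\|^2=\tfrac14s_j^2 .
\]
Thus $\Phi_{iu}$ is a unit vector, $\partial_j\Phi_{iu}$ is orthogonal to it, and $\|\partial_j\Phi_{iu}\|^2=(s_j^2-h_j^2)/4$. The path $\psi(r)=\Phi_{i(u+r(u'-u))}$ therefore has speed at most $L$, which gives the bound on the distance. Finally, by orthogonality,
\[
\big|\ip{\psi(0)}{\psi(1)-\psi(0)}\big|=\Big|\int_0^1\ip{\psi(0)-\psi(r)}{\psi'(r)}\,dr\Big|\le\int_0^1rL^2\,dr=L^2/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Fix a family $\tau$ as in Claim~\ref{claim:rep}, and define $h$, $s$ and $\Phi$ by \eqref{eq:hs}. Part (i) is contained in Claim~\ref{claim:sphere}. Writing $\Psi_z=\Psi_z(\tau)$, we have
\begin{equation}\label{eq:ratio}
F(b)/F(a)=\sup_{\omega,u}\|T_{b+iu}(\omega)\Psi_a\|^2 ,
\end{equation}
so part (iii) follows from Claim~\ref{claim:holder}.

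For (ii), fix $\omega$ and $u$. Put $w=\sum_j|\delta_j|s_j$ and $R=1/\theta$. On the strip $0\le\re\zeta\le R$, define
\[
g(\zeta)=\frac{2e^{1-\zeta}}{\zeta(1+\zeta)},\qquad V(\zeta)=e^{\zeta\,b\cdot h/2}\;T_{\zeta b+iu}(\omega)\Big[\Phi_{\zeta b}+g(\zeta)\big(\Phi_{\zeta a}-\Phi_{\zeta b}\big)\Big].
\]
The difference $\Phi_{\zeta a}-\Phi_{\zeta b}$ vanishes at $\zeta=0$, so $V$ is holomorphic and bounded on the strip. Since $g(1)=1$,
\[
V(1)=e^{\delta\cdot h/2}\,T_{b+iu}(\omega)\Psi_a .
\]

Let $\zeta=iy$ with $y\ne0$ real. The factors in front of the bracket are unitary, and $|g|=2e/(|y|\sqrt{1+y^2})$. Claim~\ref{claim:sphere}, with $L=|y|w/2$, gives
\[
\|V(iy)\|^2\le1+|g|L^2+|g|^2L^2\le1+\tfrac e2w^2+e^2w^2\le1+9w^2 .
\]
The same bound holds at $y=0$ by continuity.

Now let $\re\zeta=R$. Then $|g|\le2\theta^2e^{1-R}$, and
\[
V(\zeta)=T_{\zeta b+iu}(\omega)\Big[\Psi_{\zeta b}+g(\zeta)\big(e^{\zeta\,\delta\cdot h/2}\Psi_{\zeta a}-\Psi_{\zeta b}\big)\Big].
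\]
Both $Ra$ and $Rb$ lie in $[0,1]^n$, so Claim~\ref{claim:holder} yields
\[
\|T_{\zeta b+iu}(\omega)\Psi_{\zeta b}\|\le1,\qquad\|T_{\zeta b+iu}(\omega)\Psi_{\zeta a}\|\le q^{R\|\delta\|_1/2}\le e^{R/4}.
\]
Also $|\delta\cdot h|\le\|\delta\|_1\ln q\le1/2$. Therefore
\[
\|V(\zeta)\|\le1+|g|\,(e^{R/2}+1)\le1+4e\,\theta^2e^{-R/2}.
\]

Since $1=(1-\theta)\cdot0+\theta R$, Fact~\ref{fact:lines} gives
\[
\ln\|V(1)\|^2\le9w^2+8e\,\theta^3e^{-R/2}\le9w^2+\theta^2e^{-1/(2\theta)} .
\]
Take the supremum over $\omega$ and $u$, and use \eqref{eq:ratio}.
\end{proof}

The two theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:restated}]
Let $c=100D^2\lambda$ and $\theta=\eta/(2c)$. By Lemmas~\ref{lem:basic}(iii) and \ref{lem:mgf},
\[
\E_SP_K(X_S|E)\le e^{\theta(1-\eta)\mu-(\theta-c\theta^2)\mu}=e^{-\eta^2\mu/(4c)} .
\]
For the entropy bound, choose $\eta$ so that $\eta\mu=20D\sqrt{\lambda\mu\ln(2/\eps^2)}$. If $\eta\le1$, apply Fact~\ref{fact:list}. If $\eta>1$, the bound is negative, and it holds because a classical variable has nonnegative min-entropy.
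\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
As in Maurey's empirical method, we replace $S$ by a small random subset of itself. Put $\alpha=\eta/(400\ln q)$ and $\theta=\alpha m/t$. For $J\subseteq[n]$ with $|J|\le m$, let
\[
a^J=\alpha\Big(\one_J+\frac{m-|J|}n\,\one\Big)\in[0,2\alpha]^n .
\]
Apply Lemma~\ref{lem:second} at $a^J$, with $2\alpha$ in the role of $\theta$, and call the resulting vectors $h^J$ and $s^J$. Part (i) with $\ell=\frac32\ln q$ gives $(s^J_j)^2\le11\ln^2q$. For $|J|<m$ and $v\notin J$, the step from $a^J$ to $a^{J\cup\{v\}}$ has $\ell_1$-norm at most $2\alpha$. So the last two terms in part (ii) add up to at most $400\alpha^2\ln^2q=\alpha\eta\ln q$, and
\begin{equation}\label{eq:hybrid}
f(a^{J\cup\{v\}})\le f(a^J)-\alpha\Big(h^J_v-\frac1n\sum_jh^J_j\Big)+\alpha\eta\ln q .
\end{equation}

Call $S$ \emph{good} if $\frac1t\sum_{j\in S}h_j^J\ge\frac1n\sum_jh^J_j-\eta\ln q$ for all $J\subseteq[n]$ with $|J|<m$. There are at most $n^m$ such sets $J$. The vectors $h^J$ lie in $[0,\ln q]^n$ and do not depend on $S$. Hence $S$ is good with probability at least $1-n^m\gamma$.

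Fix a good $S$. Starting from $J=\emptyset$, add a uniform element $v$ of $S\setminus J$ to $J$ until $|J|=m$. Since $m\le\eta t$, at each step
\[
\E_vh_v^J\ge\frac1t\sum_{j\in S\setminus J}h_j^J\ge\frac1n\sum_jh^J_j-2\eta\ln q .
\]
By \eqref{eq:hybrid}, each step raises the expectation of $f(a^J)$ by at most $3\alpha\eta\ln q$. At the end $\E a^J=\theta\one_S$. Lemma~\ref{lem:basic}(i) and (ii) now give
\[
f(\theta\one_S)\le\E f(a^J)\le f(a^\emptyset)+3\alpha m\eta\ln q\le-\alpha m(\kappa-3\eta)\ln q .
\]
With $\ln K=(\kappa-4\eta)t\ln q$, Lemma~\ref{lem:basic}(iii) yields $P_K(X_S|E)\le e^{-\alpha m\eta\ln q}=e^{-\eta^2m/400}$. For the other sets $S$ we use $P_K\le1$. Thus $\E_SP_K(X_S|E)\le\eps^2/2$, and Fact~\ref{fact:list} applies.
\end{proof}

\appendix

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Fact~\ref{fact:smooth}]
Work on the support of $B+\Delta$. The matrix $G=B^{1/2}(B+\Delta)^{-1/2}$ is a contraction, so $\tilde\rho=G\rho G^*$ is subnormalized, and $\tilde\rho\preceq B$. With $\bar G=(G+G^*)/2\preceq I$, we have $\|\sqrt\rho\sqrt{\tilde\rho}\|_1\ge\tr(\bar G\rho)$. Moreover,
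\[
1-\tr(\bar G\rho)\le\tr\big((I-\bar G)(B+\Delta)\big)=\tr(B+\Delta)-\tr\big(B^{1/2}(B+\Delta)^{1/2}\big)\le\tr\Delta .
\]
So the squared purified distance is at most $2\tr\Delta$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:list}]
The dual of the semidefinite program defining $P_K$ minimizes $\tr\sigma+\sum_z\tr\Delta_z$ under the stated constraints. The primal is strictly feasible, so the dual optimum is attained and the two values agree.

Choose such matrices for each value of $S$ and form their direct sum, weighted by the probabilities of $S$. This gives $\rho_{X_SSE}\preceq K^{-1}I\otimes\sigma_{SE}+\Delta$ with $\tr\sigma_{SE}+\tr\Delta\le\eps^2/2$. Enlarge $\sigma_{SE}$ to a state and apply Fact~\ref{fact:smooth}.
\end{proof}

\section{Entanglement Sampling, Uncertainty Relations and Random Access Codes}\label{app:cor}

The first two corollaries use the standard dense coding construction. Let $A$ consist of $n$ systems of dimension $d$, with $\rho_{AE}\preceq e^{-k}I\otimes\sigma_E$. Choose a uniform string $Y\in(\mathbb Z_d^2)^n$ and apply the corresponding tensor product $W_Y$ of generalized Pauli operators to $A$. Give both $A$ and $E$ to the adversary. The resulting family satisfies
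\[
d^{-2n}W_y\rho_{AE}W_y^*\preceq e^{-k}d^{-n}\,(I/d^n)\otimes\sigma_E ,
\]
and hence
\begin{equation}\label{eq:dense}
\Hmin(Y|AE)\ge k+n\ln d .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:ent}]
Let $q=d^2$, $\mu=\frac tn(k+n\ln d)$ and $\ln K=\mu-40\ln q\sqrt{2t\ln(2/\eps^2)}$. We show that $\Hmin^\eps(A_S|SE)\ge\ln K-t\ln d$. This is trivial if $K\le1$, since the min-entropy of $A_S$ is always at least $-t\ln d$. Otherwise Theorem~\ref{thm:restated}, with \eqref{eq:lambda} and \eqref{eq:dense}, gives $\E_SP_K(Y_S|AE)\le\eps^2/2$.

For each $S$, take the matrices from Fact~\ref{fact:list} and trace out the systems $A_j$ with $j\notin S$. We obtain, for every value $z$ of $Y_S$,
\[
d^{-2t}W_z\rho_{A_SE}W_z^*\preceq\sigma^S_{A_SE}/K+\Delta^S_z .
\]
Conjugate by $W_z^*$ and sum over $z$. Since $\sum_zW_z^*\sigma^S_{A_SE}W_z=d^tI\otimes\sigma^S_E$, this gives
\[
\rho_{A_SE}\preceq(d^t/K)\,I\otimes\sigma^S_E+\Delta^S,\qquad\E_S\big[\tr\sigma^S_E+\tr\Delta^S\big]\le\eps^2/2 .
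\]
Form the weighted direct sum over $S$ and apply Fact~\ref{fact:smooth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bb84}]
Take $d=2$ and view $Y$ as a string of $2n$ bits. Each qubit has one bit that controls a bit flip and one that controls a phase flip. Let $S$ contain the first of these if the qubit is measured in the computational basis, and the second otherwise. This is a stratified sampler with $t=n$, $p=1/2$ and $D=1$. By \eqref{eq:dense}, Theorem~\ref{thm:restated} applies to $Y_S$ with $q=2$ and $\mu=(k+n\ln2)/2$.

Fix the bases. Let $|x\rangle$ denote the corresponding basis vectors, and put $\rho(x)=\langle x|\rho_{AE}|x\rangle$. Averaging over the bits of $Y$ outside $S$ dephases $A$ in this basis, while the bits in $S$ shift the basis vectors. So the family that describes $Y_S$ and $AE$ is
\[
z\mapsto2^{-n}\sum_x|x\oplus z\rangle\langle x\oplus z|\otimes\rho(x).
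\]
If $(M_x)$ is feasible for $P_K(X|E)$, then $M'_z=\sum_y|y\rangle\langle y|\otimes M_{y\oplus z}$ is feasible for $P_K(Y_S|AE)$ and has the same value. Thus $P_K(X|E)\le P_K(Y_S|AE)$ for every choice of bases. The entropy bound follows from Fact~\ref{fact:list} as in the proof of Theorem~\ref{thm:restated}, with $\Theta$ in place of $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rac}]
An encoding in $m$ qubits satisfies $\rho(x)\preceq2^{-n}I$, so $\Hmin(X|E)\ge(n-m)\ln2$ and $\mu\ge(h_2(\pi)+\eta)\,t\ln2$. For each $S$, let $M_z$ be the sum of the decoder's POVM elements over all guesses that agree with $z$ in at least $\pi t$ positions. By the usual bound on the volume of a Hamming ball, $(M_z)$ is feasible for $P_K$ with $K=2^{h_2(\pi)t}$. By Theorem~\ref{thm:restated} and \eqref{eq:lambda}, the success probability is at most
\[
\exp\Big(-\frac{(\mu-\ln K)^2}{1600\lambda\mu}\Big)\le e^{-\eta^2t/3200}.\qedhere
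\]
\end{proof}

\end{document}
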